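\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{claim}
\declaretheorem[numberlike=theorem]{fact}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}

\title{Simple Approximate Matroid Intersection\\ via a Level-by-Level Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two matroids on $n$ elements whose largest common independent set has size $r$. Blikstad and Tu (2025) showed that a randomized algorithm can find a common independent set of size at least $(1-\eps)r$ with $O(n\log n/\eps+r\log^3 n/\eps^5)$ independence queries. We give a short, self-contained proof of their theorem. It rests on one count: in a suitable auction with $k$ price levels, at most $kr$ elements ever enter the solution. Using this count twice, we obtain:
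\begin{itemize}
\item A deterministic algorithm with $O(n/\eps^2)$ queries. It simplifies the auction of Huang and Kobayashi (2026) and saves a logarithmic factor.
\item A randomized algorithm with $O(n\log n/\eps+r\log^2 n/\eps^5)$ queries. Here the pigeonhole principle and linearity of expectation replace the sparsification framework used in the original proof.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Matroid Intersection.}
Let $\M_1=(V,\I_1)$ and $\M_2=(V,\I_2)$ be matroids with $|V|=n$. Matroid intersection, which includes bipartite matching as a special case, asks for a set in $\I_1\cap\I_2$ of the largest possible size $r$. We look for one of size at least $(1-\eps)r$, where $0<\eps<1$.

\paragraph{Oracle Model.}
An algorithm learns about the matroids by asking \emph{independence queries} of the form ``is $Y\in\I_i$?'', and its cost is the number of queries. The main sequential theorem of Blikstad and Tu \cite[Theorem~1.2]{BT25} is a randomized algorithm of cost
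\begin{equation}\label{eq:bt}
O\left(\frac{n\log n}{\eps}+\frac{r\log^3 n}{\eps^5}\right).
\end{equation}
Their proof has two parts. The first is an auction that maintains two weight functions and an optimal basis for each. The second is the adaptive sparsification of Quanrud \cite{Qua24}, which is analyzed through the dual linear program, a multiplicative-weights lemma, and a union bound over dual solutions.

\paragraph{A Simpler Proof.}
Our auction maintains a single set and visits $k\approx 1/\eps$ price levels in increasing order. An element enters the set only if it enlarges one of $k$ growing spans, so there are at most $kr$ insertions. This count serves both parts of the proof.

First, among $k^2$ passes some pass makes few insertions. Cutting the set at a sparse level during that pass certifies that the output is nearly optimal. The validity of the certificate follows by looking at one circuit.

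Second, an element that is never inserted has no effect on the output. We run the auction on random samples and double the sampling probability of each element that the certificate misses. By the count, the expected sample size grows by at most $kr$ per round. Since a probability of about $1/n$ can be doubled only about $\log_2 n$ times, some certificate must soon account for almost all of an optimal solution.

\paragraph{Our Results.}
The auction alone is a linear-query approximation scheme. It strengthens \cite[Theorem~1.1]{BT25}, where the same cost gives additive error $\eps n$.

\begin{restatable}{theorem}{Deterministic}\label{thm:det}
A set $S\in\I_1\cap\I_2$ with $|S|\ge(1-\eps)r$ can be found deterministically with $O(n/\eps^2)$ independence queries.
\end{restatable}

Sampling then gives \eqref{eq:bt}, with a logarithmic factor to spare in the second term.

\begin{restatable}{theorem}{Randomized}\label{thm:main}
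A set $S\in\I_1\cap\I_2$ with $|S|\ge(1-\eps)r$ can be found by a randomized algorithm that never errs and makes
\[
O\left(\frac{n\log n}{\eps}+\frac{r\log^2 n}{\eps^5}\right)
\]
independence queries in expectation. A variant meets this bound in the worst case and succeeds with high probability.
\end{restatable}

We do not revisit the parallel algorithms of \cite{BT25}.

\paragraph{Related Work.}
Auctions for matroid intersection go back to \cite{FZ95,SI95}. The closest work to ours is that of Huang and Kobayashi \cite{HK26}, who combine the matching auction of Assadi, Liu and Tarjan \cite{ALT21} with Fleiner's stable matching algorithm for matroids \cite{Fle03}. They obtain a deterministic semi-streaming algorithm with $O(n\log r/\eps^2)$ independence queries. This is near-linear, although it does not imply \eqref{eq:bt}, whose first term is linear in $1/\eps$.

Our auction is a variant of theirs. The idea of extending one set by cheap elements in $\M_1$ and dropping cheap elements in $\M_2$ comes from that line of work. Their framework uses price-optimal bases, a gross-substitutes lemma, weight splitting, and binary search for exchanges. Working level by level and dropping elements only at the end of a pass, we need none of these tools. The monotonicity of the $\M_2$-spans also appears in Terao's weighted extension \cite{Ter26} of \cite{HK26}, and we choose a sparse level as in \cite[Lemma~3.3]{BT25}.

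Doubling the weights of violated constraints is due to Clarkson \cite{Cla95}. It was applied to matching by Assadi \cite{Ass24} and to matroid intersection by Quanrud \cite{Qua24}. Our analysis differs in using unnormalized probabilities, whose sum grows additively. The leave-one-out argument behind this, Lemma~\ref{lem:growth}, adapts the sampling lemmas of \cite{KKT95,GW01}; see also \cite{KMVV15} for a similar use with greedy algorithms.

\section{Preliminaries}

We abbreviate $Y\cup\{e\}$ to $Y+e$ and $Y\setminus\{e\}$ to $Y-e$, and write $p(Y)=\sum_{e\in Y}p(e)$. We assume $n\ge2$ and $r\ge1$, since querying the singletons settles the other cases.

\paragraph{Matroid.}
We use only the following textbook notions \cite{Oxl11}. The \emph{rank} of $Y$ is the maximum size of an independent subset of $Y$. The set $Y$ \emph{spans} $e$, written $e\in\spn(Y)$, if $\rank(Y+e)=\rank(Y)$. When $Y$ is independent and $e\notin Y$, this says that $Y+e$ is dependent. The set $\spn(Y)$ has the same rank as $Y$, and $Z\subseteq\spn(Y)$ implies $\spn(Z)\subseteq\spn(Y)$. A \emph{circuit} is a minimal dependent set; each of its elements is spanned by the others. We write $\rank_i$ and $\spn_i$ for rank and span in $\M_i$.

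\paragraph{Greedy Basis.}
The \emph{greedy algorithm} scans a list and keeps each element that is not spanned by those already kept, using one query per element. The kept set is independent, and every prefix of the list is spanned by the elements kept from it.

\paragraph{Covers.}
A pair $(A,B)\in\I_1\times\I_2$ \emph{covers} the elements of $\spn_1(A)\cup\spn_2(B)$, and its \emph{size} is $|A|+|B|$. Two queries decide whether it covers a given element. A common independent set has at most $|A|$ elements in $\spn_1(A)$ and at most $|B|$ in $\spn_2(B)$, which gives weak duality.

\begin{fact}\label{fact:weak}
A pair $(A,B)$ covers at most $|A|+|B|$ elements of any common independent set.
\end{fact}

\section{The Level-by-Level Auction}

The auction runs on a subset $U\subseteq V$. Each $e\in U$ has a \emph{level} $\ell(e)$, which plays the role of a price and can only rise. For $Y\subseteq U$, we write $Y_j$, $Y_{\le j}$, $Y_{\ge j}$ and $Y_{>j}$ for the elements of $Y$ whose current level is $j$, at most $j$, and so on.

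Algorithm~\ref{alg:auction} maintains a set $X$, whose members do not change level while they belong to it. Each \emph{pass} consists of \emph{steps} $1,\dots,k$ followed by a \emph{pruning}. Step $j$ examines the level-$j$ elements outside $X$, including those just promoted by step $j-1$. All scans and all ties between elements follow one fixed order of $V$.

\begin{algorithm}[ht]
\caption{$\textsc{Auction}(U,k)$}\label{alg:auction}
\DontPrintSemicolon
$X\gets\emptyset$, and $\ell(e)\gets1$ for all $e\in U$\;
\For{$k^2$ passes}{
  \For{$j=1,\dots,k$}{
    \ForEach{$e\in U_j\setminus X$}{
      \lIf{$X_{\ge j}+e\notin\I_2$}{$\ell(e)\gets j+1$ \quad(\emph{promote})}
      \lElseIf{$X+e\in\I_1$}{$X\gets X+e$ \quad(\emph{insert})}
    }
    record the pair $(X_{\le j},X_{\ge j})$\;
  }
  $X\gets$ the set kept by the greedy algorithm in $\M_2$ on $X$, highest levels first \quad(\emph{prune})\;
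}
\Return $S:=X$ and the first recorded pair $(A,B)$ of minimum size\;
\end{algorithm}

By construction $X\in\I_1$ at all times, and $X\in\I_2$ at the start and end of each pass. Moreover, $X_{\ge j}\in\I_2$ throughout step $j$, because earlier steps of the pass leave this set alone and step $j$ tests before inserting. So $S\in\I_1\cap\I_2$, every recorded pair lies in $\I_1\times\I_2$, and an element examined in step $j$ is promoted exactly when it lies in $\spn_2(X_{\ge j})$.

\begin{claim}\label{claim:count}
For each $j$, the set $\spn_2(X_{\ge j})$ never shrinks. Every pass starts with $|X|\le|S|$, and there are at most $k|S|$ insertions in total.
\end{claim}

\begin{proof}
Only pruning removes elements from $X$, and it preserves $\spn_2(X_{\ge j})$ because $X_{\ge j}$ is a prefix of the list it scans. Thus $\rank_2(X_{\ge j})$ never decreases, and it ends at a value of at most $|S|$. Taking $j=1$ bounds $|X|$ at the start of a pass. Each insertion at level $j$ raises $\rank_2(X_{\ge j})$ by one, so each of the $k$ levels sees at most $|S|$ insertions.
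\end{proof}

\begin{claim}\label{claim:cover}
Every recorded pair covers $U$.
\end{claim}

\begin{proof}
Consider the end of step $j$ of some pass. Each element of $U_{>j}$ lay in $\spn_2(X_{\ge j})$ when it was promoted from level $j$, and it still does by Claim~\ref{claim:count}. It remains to show that $U_{\le j}\subseteq\spn_1(X_{\le j})$.

An element that is examined but neither promoted nor inserted lies in $\spn_1(X)$, and $X$ only grows until the pruning. Hence, in every pass,
\begin{equation}\label{eq:spanned}
U_{\le j}\subseteq\spn_1(X)\quad\text{from the end of step $j$ until the pruning.}
\end{equation}
So any $e\in U_{\le j}\setminus X$ belongs to an $\M_1$-circuit $C\subseteq X+e$. Suppose that $C_{>j}\neq\emptyset$, and let $x$ be its most recently inserted element. That insertion took place in a step after step $j$ of its pass. Just before it, $X$ contained $C_{>j}-x$. It also spanned $C_{\le j}$ in $\M_1$, by \eqref{eq:spanned} and because levels only rise. Thus $X$ spanned $C-x$, and hence $x$, so $x$ could not have been inserted. Therefore $C-e\subseteq X_{\le j}$, and $e\in\spn_1(X_{\le j})$.
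\end{proof}

Averaging over passes and levels now finds a small cover.

\begin{lemma}\label{lem:auction}
The pair returned by Algorithm~\ref{alg:auction} covers $U$ and satisfies $|A|+|B|\le(1+1/k)^2|S|$.
\end{lemma}

\begin{proof}
The pair covers $U$ by Claim~\ref{claim:cover}. By Claim~\ref{claim:count}, one of the $k^2$ passes makes at most $|S|/k$ insertions. If $P$ is the set $X$ just before the pruning in that pass, then $|P|\le(1+1/k)|S|$. Choose $j\in\{1,\dots,k\}$ with $|P_j|\le|P|/k$. The pair recorded in step $j$ of that pass has size at most $|P|+|P_j|\le(1+1/k)^2|S|$.
\end{proof}

\paragraph{Number of Queries.}
The cost of the auction is linear in the size of its input.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:auction} makes $O(k^2|U|)$ queries.
\end{lemma}

\begin{proof}
An examination of $e$ takes at most two queries. It either promotes $e$, which happens at most $k$ times overall, or is the last examination of $e$ in its pass. Each of the $k^2$ prunings takes at most $|U|$ queries.
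\end{proof}

\subsection{A Deterministic Approximation Algorithm}

\Deterministic*

\begin{proof}
Run $\textsc{Auction}(V,k)$ with $k=\lceil2/\eps\rceil$. Fact~\ref{fact:weak} and Lemma~\ref{lem:auction} give $r\le(1+1/k)^2|S|$, so $|S|\ge(1-1/k)^2r\ge(1-\eps)r$. Lemma~\ref{lem:cost} bounds the cost.
\end{proof}

\subsection{A Randomized Approximation Algorithm}

Checking whether an element is covered costs two queries, whereas including it in the auction costs $O(k^2)$. Algorithm~\ref{alg:sample} therefore runs the auction on a sample and only checks the other elements.

\begin{algorithm}[ht]
\caption{The auction on random samples}\label{alg:sample}
\DontPrintSemicolon
$k\gets\lceil3/\eps\rceil$, \ $L\gets\lceil\log_2n\rceil$, \ $T\gets kL$, \ and $p(e)\gets2^{-L}$ for all $e\in V$\;
\For{$T$ rounds}{
  form $U$ by including each $e\in V$ independently with probability $p(e)$\;
  $S,(A,B)\gets\textsc{Auction}(U,k)$\;
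  double $p(e)$ for every $e\in V$ that $(A,B)$ does not cover\;
}
\Return the largest $S$ found\;
\end{algorithm}

An element with $p(e)=1$ is always sampled, and hence always covered. So the probabilities never exceed $1$, and \emph{each element is uncovered in at most $L$ rounds}. This will give the approximation ratio. The next lemma will give the cost.

\begin{lemma}\label{lem:growth}
Given the values of $p$ at the start of a round, the expected increase of $p(V)$ in that round is at most $kr$.
\end{lemma}

\begin{proof}
Fix $e\in V$, and let $F_e$ be the event that the pair returned by $\textsc{Auction}(U-e,k)$ does not cover $e$. This event is independent of whether $e\in U$. If $e$ is uncovered in the round, then $e\notin U$, so $F_e$ holds.

Now suppose that $F_e$ holds and $e\in U$. The runs on $U$ and on $U-e$ return different pairs, since only the first covers $e$. So the run on $U$ inserts $e$: otherwise examining $e$ would change nothing but $\ell(e)$, and the two runs would record the same pairs. Hence
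\[
p(e)\Pr[e\text{ is uncovered}]\;\le\;p(e)\Pr[F_e]\;=\;\Pr[e\in U\text{ and }F_e]\;\le\;\Pr[e\text{ is inserted}].
\]
Summed over $e\in V$, the left side is the expected increase of $p(V)$, and the right side is at most $kr$ by Claim~\ref{claim:count}.
\end{proof}

\Randomized*

\begin{proof}
\emph{Approximation.} Fix a common independent set of size $r$. Each of its elements is uncovered in at most $L$ of the $kL$ rounds, so some round leaves at most $r/k$ of them uncovered. In that round, Fact~\ref{fact:weak} and Lemma~\ref{lem:auction} give
\[
(1-1/k)\,r\;\le\;|A|+|B|\;\le\;(1+1/k)^2|S|.
\]
Thus $|S|\ge(1-1/k)^3r\ge(1-\eps)r$, whatever the random choices were.

\emph{Cost.} Initially $p(V)\le1$, so by Lemma~\ref{lem:growth} every sample has expected size at most $1+Tkr$. A round takes $O(n+k^2|U|)$ queries by Lemma~\ref{lem:cost}. The expected total is therefore
\[
O\bigl(T(n+k^3Tr)\bigr)=O\left(\frac{n\log n}{\eps}+\frac{r\log^2n}{\eps^5}\right).
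\]

\emph{Worst-case variant.} First compute $\bar r$ with $r\le\bar r\le2r$ in $O(n)$ queries, using Theorem~\ref{thm:det} with accuracy $1/2$. Cancel a round, leaving $p$ unchanged, if $|U|>4p(V)$ (checked before running the auction) or if the round would increase $p(V)$ by more than $4k\bar r$. Stop after $T$ uncancelled rounds; the approximation argument applies to these rounds as before. Now $p(V)\le1+4Tk\bar r$ throughout, so every round takes $O(n+k^3Tr)$ queries. By Markov's inequality and Lemma~\ref{lem:growth}, a round is cancelled with probability at most $1/2$, regardless of the past. If we give up after $cT$ rounds, for any constant $c\ge4$, then Hoeffding's inequality bounds the failure probability by $\exp(-cT/8)\le n^{-c/8}$.
\end{proof}

\end{document}
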